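# Correlation functions of the impenetrable two-component Fermi gas in the Tomonaga-Luttinger regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinant representations for the Green's functions of the impenetrable Gaudin-Yang model are known in the spin-incoherent regime. We derive them in the Tomonaga-Luttinger regime, where the temperature is sent to zero before the repulsion is sent to infinity. The results are exact for a finite number of fermions on a ring, in any bounded and possibly time-dependent potential. The main ingredient is a closed formula for the Ogata-Shiba spin function of the Heisenberg chain in terms of the ground-state Bethe roots. At equal times we obtain a generalization of Lenard's formula in which the statistics parameter becomes a dual field. For the infinite unpolarized gas the Bethe roots drop out, leaving integrals of elementary functions.

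## I. Introduction

One-dimensional gases with strong contact repulsion are among the few interacting systems whose nonequilibrium dynamics can be both measured and calculated exactly. In the impenetrable limit their correlation functions take the form of determinants [1,2]. For the homogeneous two-component Gaudin-Yang (GY) model such representations were found in Refs. [3,4]. Pâţu extended them to trapping potentials, quenches and anyonic statistics [5], and later work covered general spinor gases [6] and the Hubbard model [7].

These representations describe the spin-incoherent regime, where the repulsion is made infinite first and the spins are uncorrelated. The ground state at large repulsion is different: it is a Tomonaga-Luttinger liquid whose spin sector is the Heisenberg antiferromagnet [8,9]. Finding a determinant representation in this regime is stated as an open problem in Ref. [5].

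The obstacle lies in the spin sector. The Green's functions are convolutions of a free-fermion charge part with a spin function, the mean value of a cyclic permutation of consecutive spins [9–12]. Existing treatments obtain this function numerically or asymptotically, or take the spin eigenstates as input [6,9,10,13,14]. Closed formulas are available when the spin chain is itself free [10,15]. For the Heisenberg chain, the general formulas of Ref. [16] express the permutation of $m+1$ spins as a sum of $2^m$ multiple integrals, a form not suited to summation against the charge part.

In this article we solve the problem on a ring with an arbitrary potential. Removing a site from a Bethe state and inserting it elsewhere turns out to be an operation within the algebraic Bethe ansatz. The result depends on $m$ only through a power $X^m$, so the convolution can be carried out. Our tools are Slavnov's formula [17], the resummation method that Kitanine, Maillet, Slavnov and Terras developed for spin-spin correlators [18], and Korepin's dual fields [19]. The treatment of the charge part follows Refs. [4,5,10,12].

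The paper is organized as follows. Section II introduces the model and its ground state. The spin function is given in Sec. III and the correlators in Sec. IV. Equal times and the thermodynamic limit are treated in Secs. V and VI, and we conclude in Sec. VII. The proofs are in four Appendices.

## II. The Gaudin-Yang model on a ring in the presence of an external potential

We consider $N$ spin-$\frac12$ fermions on a ring of length $L$ with periodic boundary conditions:

$$H=\sum_{j=1}^N\left[-\partial_{x_j}^2+V(x_j,t)\right]+2c\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

The potential is real, bounded, piecewise continuous in time, and static for $t\le0$. The number of down spins is $M\le N/2$. We take both $M$ and $N-M$ odd, the usual closed-shell condition.

For an antisymmetric function $\Phi$ and a spin vector $\chi$ we write

$$|\Phi\otimes\chi\rangle=\int_{0<x_1<\dots<x_N<L}d^Nx\;\Phi(\boldsymbol x)\sum_{\boldsymbol\alpha}\chi_{\boldsymbol\alpha}\,\Psi^\dagger_{\alpha_1}(x_1)\cdots\Psi^\dagger_{\alpha_N}(x_N)|0\rangle .\tag{2}$$

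On a spin chain of any length, $U$ denotes the shift $|\alpha_1\cdots\alpha_N\rangle\mapsto|\alpha_N\alpha_1\cdots\alpha_{N-1}\rangle$. Periodicity requires the vector-valued wavefunction in (2) to obey $\psi(0,\boldsymbol x')=(-1)^{N-1}U\psi(\boldsymbol x',L)$. Hence, at $c=\infty$, the sector $U=\zeta$ describes free spinless fermions whose orbitals have the twist

$$\phi(L)=\zeta^{-1}\phi(0),\qquad \phi'(L)=\zeta^{-1}\phi'(0).\tag{3}$$

### A. Ground state at $t=0$

**Theorem 1.** *For every initial potential, as $c\to\infty$ the normalized ground state of (1) with $M$ down spins converges, up to a phase, to $|\Phi_0\otimes\chi\rangle$. Here $\Phi_0=\det[\phi_a(x_b)]$ is built from the $N$ lowest antiperiodic orbitals. The vector $\chi$ is the lowest state with $M$ down spins of the uniform periodic chain $\sum_{j=1}^NP_{j,j+1}$, where $P_{j,j+1}$ exchanges two spins.*

The proof is in Appendix A. It is a rigorous version of the spin-chain mapping of Ref. [20], adapted to the ring (see also [21]). The exchange is effectively uniform for any potential because only one eigenspace of $U$ survives in the limit.

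The state $\chi$ is a Bethe vector with distinct roots $u_k=-\frac12+i\lambda_k$, where the $\lambda_k$ are real [22] and solve

$$N\arctan2\lambda_k=\pi\left(k-\tfrac{M+1}2\right)+\sum_{l=1}^M\arctan(\lambda_k-\lambda_l).\tag{4}$$

It satisfies $U\chi=\tau\chi$ with $\tau=\prod_k(u_k+1)/u_k=-1$.

### B. Time evolution and correlators

Let $\mathcal U_\zeta(t,t')$ be the one-particle propagator of $-\partial_x^2+V(x,t)$ with the twist (3). At $c=\infty$ the spin state is frozen and the orbitals evolve as $\phi_a(t)=\mathcal U_\tau(t,0)\phi_a$. We study

$$g^{(-)}(x,t;y,t')=\langle\Psi_\downarrow^\dagger(x,t)\Psi_\downarrow(y,t')\rangle,\qquad g^{(+)}(x,t;y,t')=\langle\Psi_\downarrow(x,t)\Psi^\dagger_\downarrow(y,t')\rangle\tag{5}$$

in the state of Theorem 1. As distributions in $x$ and $y$, these are the $c\to\infty$ limits of the zero-temperature correlators of (1); see Appendix A. For the balanced gas, $M=N/2$, the two components have the same correlators.

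## III. Spin function

Let $\mathsf r_k$ delete site $k$ of a spin chain if it carries a down spin, and give zero otherwise. Its adjoint inserts a down spin at position $k$. The Ogata-Shiba function is

$$s(m)=\langle\chi|\mathsf r_1^\dagger\mathsf r_{m+1}|\chi\rangle,\qquad 0\le m\le N-1.\tag{6}$$

We need the function $\mathsf t(u,v)=1/[(u-v)(u-v+1)]$, the Gaudin matrix

$$G_{kl}=\delta_{kl}\Big[N\mathsf t(u_k,0)-\sum_{j=1}^M\frac2{(u_k-u_j)^2-1}\Big]+\frac2{(u_k-u_l)^2-1},\tag{7}$$

and $\rho_k(z)=\sum_l(G^{-1})_{kl}\,\mathsf t(u_l,z)$. Summing the rows of (7) shows that $\rho_k(0)=1/N$.

Given a subset $I\subset\{1,\dots,M\}$ with $n+1$ elements and variables $z_1,\dots,z_n$, define

$$Q(w)=\frac{\prod_{b=1}^n(w-z_b)}{\prod_{k\in I}(w-u_k)},\qquad X=\frac{Q(-1)}{Q(0)},\tag{8}$$

$$E_k(z)=u_k\,Q(u_k-1)\,\mathsf t(z,u_k)+(u_k+1)\,Q(u_k+1)\,\mathsf t(u_k,z).\tag{9}$$

For a polynomial $F$ we set

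$$\mathcal L[F]=\sum_{n=0}^{M-1}\frac1{n!}\sum_{|I|=n+1}\oint\prod_{b=1}^n\frac{dz_b}{2\pi i\,z_b\,Q(z_b-1)}\;F(X)\;\det_{n+1}\big[1,E_k(z_b)\big]\,\det_{n+1}\big[\rho_k(0),\rho_k(z_b)\big].\tag{10}$$

The rows of both determinants are labelled by $k\in I$. The first column is shown explicitly and the others are labelled by $b=1,\dots,n$. All contours in this paper are the positively oriented circle $|z|=\frac14$, inside which the only pole is at the origin.

The sum (10) can be collected into determinants of size $M$. Introduce commuting dual fields $\xi(v)$ and $\eta(w)$ with the vacuum average

$$(0|\prod_ie^{\alpha_i\xi(v_i)}\prod_je^{\beta_j\eta(w_j)}|0)=\prod_{i,j}(w_j-v_i)^{\alpha_i\beta_j},\qquad\alpha_i,\beta_j\in\mathbb Z.\tag{11}$$

Such fields have the standard realization by oscillators [2,19], but only the rule (11), applied under the integral signs, is needed. Let $\hat E_k(z)$ be (9) with $Q(w)$ replaced by $e^{\eta(w)}$, let $\hat X=e^{\eta(-1)-\eta(0)}$, and define

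$$\mathcal V_{kl}=e^{-\xi(u_k)}\oint\frac{dz}{2\pi i\,z}\,e^{\xi(z)-\eta(z-1)}\hat E_k(z)\,\mathsf t(u_l,z),\qquad \mathcal R_{kl}=e^{-\xi(u_k)}\,\mathsf t(u_l,0).\tag{12}$$

**Theorem 2.** *For $0\le m\le N-1$,*

$$s(m)=\mathcal L[X^m],\tag{13}$$

*and only the terms with $n\le m$ contribute. For every polynomial $F$,*

$$\mathcal L[F]=\frac{(0|\,F(\hat X)\left[\det(G+\mathcal V+\mathcal R)-\det(G+\mathcal V)\right]|0)}{\det G}.\tag{14}$$

The proof, given in Appendix B, applies to any Bethe eigenstate with distinct real $\lambda_k$.

Simple cases provide checks. For $m=0$ we obtain $s(0)=M/N$. For $m=1$, put $q_k=u_k(u_k+1)$. The $n=1$ term equals $-\frac1{2N}\sum_{k<l}G_{kl}(q_k-q_l)[\rho_k'(0)-\rho_l'(0)]$, and adding the $n=0$ term gives

$$s(1)=\frac MN-\frac1{2N}\sum_k\frac1{\lambda_k^2+\frac14}-\frac12\sum_k\rho_k'(0).\tag{15}$$

The real part is $M/N+(\langle P_{1,2}\rangle-1)/2$, as required by the Bethe energy. The last term is imaginary and has the known form of the mean spin current [23].

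For $N=6$ and $M=3$ the roots are $\lambda=0$ and $\lambda^2=(2\sqrt{13}-5)/12$. The terms $n=0,1,2$ of $s(2)$ are $\frac{3-\sqrt{13}}4$, $\frac{37\sqrt{13}-143}{104}$ and $\frac{91-25\sqrt{13}}{156}$. Their sum, $-\frac1{24}-\frac{17\sqrt{13}}{312}$, is the value given by the explicit six-site ground state.

## IV. Determinant representations for the correlation functions

The spin function fixes the weights

$$W^{(-)}_\zeta=\frac1{N-1}\sum_{m=0}^{N-2}\Big(\frac\tau\zeta\Big)^m s(m),\qquad W^{(+)}_\zeta=\frac1{N+1}\Big[1+\sum_{m=1}^N\Big(\frac\tau\zeta\Big)^m\,\overline{s(m-1)}\Big].\tag{16}$$

They are independent of the potential and of time. By Theorem 2 they are explicit functions of the ground-state roots.

Let $J_x$ multiply a function by $\zeta/\tau$ on $(0,x)$ and by $1$ on $(x,L)$. Writing $\mathcal U=\mathcal U_\zeta(t,t')$, with integral kernel $\mathcal U(x,y)$, we define the $N\times N$ matrices

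$$\mathsf A_{ab}=\big\langle J_x\phi_a(t),\,\mathcal U J_y\phi_b(t')\big\rangle,\qquad R^{(-)}_{ab}=\overline{\phi_a(x,t)}\,\phi_b(y,t'),$$

$$R^{(+)}_{ab}=\overline{[\mathcal U^\dagger J_x\phi_a(t)](y)}\;[\mathcal U J_y\phi_b(t')](x).\tag{17}$$

**Theorem 3.** *In the Tomonaga-Luttinger regime,*

$$g^{(-)}(x,t;y,t')=\sum_{\zeta^{N-1}=1}W^{(-)}_\zeta\left[\det(\mathsf A+R^{(-)})-\det\mathsf A\right],\tag{18}$$

$$g^{(+)}(x,t;y,t')=\sum_{\zeta^{N+1}=1}W^{(+)}_\zeta\left[\det(\mathsf A-R^{(+)})+\big(\mathcal U(x,y)-1\big)\det\mathsf A\right].\tag{19}$$

The derivation is in Appendix C. The square brackets are anyonic correlators of the type found in Ref. [5]. The weights (16) take the place of the Poisson kernel with which these are averaged in the spin-incoherent regime.

## V. Equal-time correlators and Lenard's formula

For $t=t'$ and $0<x\le y<L$, introduce the polynomial

$$\mathcal D(X)=\det\big[1+(X-1)O+R^{(-)}\big]-\det\big[1+(X-1)O\big]=\sum_{m=0}^{N-1}w_mX^m,\tag{20}$$

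where $O_{ab}=\int_x^y\overline{\phi_a(v,t)}\phi_b(v,t)\,dv$. This is Lenard's Fredholm minor with statistics parameter $X$. The bracket in (18) is now $\mathcal D(\zeta/\tau)$. Appendix C shows that $\sum_\zeta W^{(-)}_\zeta(\zeta/\tau)^m=s(m)$ for $m\le N-1$. Therefore $g^{(-)}=\sum_ms(m)w_m=\mathcal L[\mathcal D]$, that is,

$$\boxed{\;g^{(-)}(x,t;y,t)=\frac{(0|\,\mathcal D(\hat X)\left[\det(G+\mathcal V+\mathcal R)-\det(G+\mathcal V)\right]|0)}{\det G}\;}\tag{21}$$

The case $x>y$ follows by complex conjugation. In this notation the zero-field, zero-temperature fermionic result of Ref. [5] reads $\frac12\mathcal D(\frac12)$. Spin coherence promotes the argument $\frac12$ to the operator $\hat X$, and the prefactor $\frac12$ to a difference of determinants.

The sum over $m$ converges rapidly. Let $\nu(x)$ be the total density at time $t$ and let $\bar N=\int_x^y\nu$. In Appendix C we prove that

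$$\Big|g^{(-)}(x,t;y,t)-\sum_{m<m_0}s(m)w_m\Big|\le\frac12\sqrt{\nu(x)\nu(y)}\;\frac{\bar N^{m_0}}{m_0!}.\tag{22}$$

Since $s(m)$ involves $O(M^{m+1})$ subsets, the number of terms needed at fixed $\bar N$ and fixed accuracy grows only polynomially with $N$.

## VI. Thermodynamic limit

**Theorem 4.** *Let $N\to\infty$ with $M/N$ tending to a value below $\frac12$, and then let that value tend to $\frac12$. Then $s(m)$ converges to*

$$s_\infty(m)=\sum_{n=0}^m\frac1{n!\,(n+1)!}\int_{\mathbb R^{n+1}}\!d^{n+1}\lambda\oint\prod_{b=1}^n\frac{dz_b}{2\pi i\,z_b\,Q(z_b-1)}\,X^m\det_{n+1}\big[1,E_k(z_b)\big]\det_{0\le k,b\le n}\Big[\frac1{2\cosh\pi(\lambda_k+iz_b)}\Big].\tag{23}$$

*Here $z_0=0$, and (8)–(9) are evaluated at $u_k=-\frac12+i\lambda_k$ for $k=0,\dots,n$. For $V=0$ and $N/L\to\nu$, the equal-time correlator converges to $\sum_ms_\infty(m)w_m$, where the $w_m$ are the Taylor coefficients of Lenard's minor*

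$$\mathcal D(X)=\sum_{j\ge0}\frac{(X-1)^j}{j!}\int_{[x,y]^j}d^jx\;\det_{0\le a,b\le j}\Big[\frac{\sin\pi\nu(x_a-y_b)}{\pi(x_a-y_b)}\Big],\tag{24}$$

*with $x_0=x$, $y_0=y$ and $y_b=x_b$ for $b\ge1$.*

The proof is in Appendix D. For example, (23) gives $s_\infty(1)=\frac12-\ln2$, in agreement with Hulthén's ground-state energy.

## VII. Conclusions

We have obtained determinant representations for the space- and time-dependent Green's functions of the impenetrable GY Fermi gas in the Tomonaga-Luttinger regime. They hold at finite particle number, for any bounded potential on a ring and any subsequent drive. The only input from the spin sector is the solution of (4).

As for other interacting Bethe-ansatz models, the spin determinants contain dual fields. Equation (10) is their evaluation in ordinary numbers. For an imbalanced gas we have treated only the minority component. We have also not treated hard walls or traps on the infinite line. There the spin chain is open and generally inhomogeneous, and the problem remains open.

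## Appendix A: Strong-coupling limit of the ground state

**Infinite repulsion.** In the ordered region, the sector $U=\zeta$ has the boundary condition $\Phi(0,\boldsymbol x')=-\zeta\,\Phi(\boldsymbol x',L)$, because $N$ is even. For $\zeta=-1$ the ground state $\Phi_0$ is simple and positive by the Perron-Frobenius theorem.

For any other $\zeta$, the function $|\Phi|$ is a trial state for $\zeta=-1$ with no larger energy. Equality with the ground-state energy would force $|\Phi|=\Phi_0$ and a constant phase, contradicting the boundary condition. The ground space is therefore $\mathcal G=\{\Phi_0\otimes\chi':U\chi'=-\chi'\}$. Call its energy $E_\infty$.

**Boundary terms.** Let $\mathsf T$ restrict a wavefunction to the planes $x_i=x_j$. Write the quadratic form of $H-E_\infty$ as $\mathsf b(\psi,\psi)+2c\|\mathsf T\psi\|^2$, with $\mathsf b$ independent of $c$. For $F\in\mathcal G$, integration by parts gives $\mathsf b(\psi,F)=-\langle\mathsf T\psi,\gamma F\rangle$, where $\gamma F$ is proportional to the jump of the normal derivative.

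Across $x_j=x_{j+1}$ this jump is $\partial_n\Phi_0\,(1-P_{j,j+1})\chi'$, and $\partial_n\Phi_0\ne0$ by Hopf's lemma. Since $\chi'$ is an eigenvector of $U$, the mean value $\langle\chi'|P_{j,j+1}|\chi'\rangle$ does not depend on $j$. Hence

$$\|\gamma F\|^2=J\,\langle\chi'|\sum_{j=1}^N(1-P_{j,j+1})|\chi'\rangle,\qquad J>0.\tag{A1}$$

The lowest state $\chi$ of $\sum_jP_{j,j+1}$ is unique and has the Marshall signs, so $U\chi=(-1)^M\chi=-\chi$. Thus (A1) has a unique normalized maximizer $F_*=\Phi_0\otimes\chi$, up to a phase. Let $\Gamma$ be the maximum.

**Lower bound.** There are $c_0,\delta>0$ such that $\mathsf b(p,p)+2c_0\|\mathsf Tp\|^2\ge\delta\|p\|^2$ for all $p\perp\mathcal G$. Otherwise Rellich compactness would give a normalized $p\perp\mathcal G$ with $\mathsf Tp=0$ and $\mathsf b(p,p)\le0$, which is impossible. Write the ground state at coupling $c$ as $F+p$ with $F\in\mathcal G$ and $p\perp\mathcal G$. Completing the square gives

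$$E_c-E_\infty\ge\delta\|p\|^2-\frac{\|\gamma F\|^2}{2(c-c_0)}.\tag{A2}$$

**Upper bound.** For a smooth antisymmetric $p'$, the trial state $F_*+p'/2c$ gives

$$E_c-E_\infty\le\frac{\|\mathsf Tp'-\gamma F_*\|^2-\Gamma}{2c}+O(c^{-2}).$$

The norm on the right can be made arbitrarily small. To see this, approximate $\gamma F_*$ by smooth data supported away from the intersections of the planes, extend these data, and antisymmetrize. Hence $E_c-E_\infty\le-\Gamma/2c+o(1/c)$. Comparison with (A2) yields $p\to0$ and $\|\gamma F\|^2\to\Gamma$, which proves Theorem 1.

**Correlators.** The forms increase with $c$ to the densely defined impenetrable form. The unitary groups therefore converge strongly, and by the Dyson series so do the propagators with bounded $V(x,t)$. Smeared Fermi fields are bounded operators, so the correlators converge as stated after (5).

## Appendix B: Derivation of the representation for the spin function

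### 1. Notation and known formulas

Let $A,B,C,D$ be the entries of the monodromy matrix $(u+P_{0N})\cdots(u+P_{01})$. The vacuum eigenvalues are $a(u)=(u+1)^N$ and $d(u)=u^N$. A tilde refers to the chain of $N-1$ sites, so $\tilde a=a/(u+1)$ and $\tilde d=d/u$.

We use $h(u,v)=u-v+1$ and $f(u,v)=h(u,v)/(u-v)$. In this Appendix a barred letter is a set, and a function of a set is the product over its elements. Also $\Delta(\bar w)=\prod_{j<k}(w_j-w_k)$ and $\Delta'(\bar w)=\prod_{j<k}(w_k-w_j)$. The vectors $\chi$ and $\chi^\dagger$ are proportional to $B(\bar u)|0\rangle$ and $\langle0|C(\bar u)$.

We quote two results, in the rational form of Eqs. (3.12) and (4.6)–(4.7) of the second paper in Ref. [18]. The first is Slavnov's formula [17]. For arbitrary $\bar w$,

$$\langle0|C(\bar u)B(\bar w)|0\rangle=\frac{d(\bar u)\,a(\bar w)\,h(\bar u,\bar w)}{\Delta'(\bar u)\Delta(\bar w)}\det_M\big[\mathsf t(u_j,w_k)-\mathfrak a(w_k)\,\mathsf t(w_k,u_j)\big],\tag{B1}$$

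where $\mathfrak a(w)=\frac{d(w)}{a(w)}\prod_l\frac{w-u_l+1}{w-u_l-1}$. As $w_k\to u_k$, the $k$-th column tends to the $k$-th column of $G$. In particular $\det G\neq0$, since the Bethe vector is nonzero.

The second is the multiple action of the transfer matrix, which we transpose from dual vectors to vectors. Give the shorter chain distinct inhomogeneities, and let $\bar\theta$ consist of $m\le N-1$ of them, so that $\tilde d(\theta_i)=0$. For arbitrary $\bar v$,

$$\prod_{i=1}^m(\tilde A+\tilde D)(\theta_i)\,\tilde B(\bar v)|0\rangle=\sum\tilde a(\bar\theta_2)f(\bar\theta_1,\bar\theta_2)f(\bar v_2,\bar\theta_2)\,\mathcal S(\bar\theta_1)\,\tilde B(\bar\theta_1\cup\bar v_2)|0\rangle.\tag{B2}$$

The sum runs over splittings $\bar\theta=\bar\theta_1\sqcup\bar\theta_2$ and $\bar v=\bar v_1\sqcup\bar v_2$ with $|\bar\theta_1|=|\bar v_1|=n$. With rows labelled by $v_k\in\bar v_1$,

$$\mathcal S(\bar z)=\frac{\det_n\big[\tilde a(v_k)f(\bar v_2,v_k)h(\bar z,v_k)\,\mathsf t(z_b,v_k)-(-1)^n\tilde d(v_k)f(v_k,\bar v_2)h(v_k,\bar z)\,\mathsf t(v_k,z_b)\big]}{\Delta(\bar v_1)\Delta'(\bar z)}.\tag{B3}$$

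### 2. Removing and inserting a site

Directly from the definitions, $\mathsf r_{k+1}U=U\mathsf r_k$ for $k<N$, and $\mathsf r_1U=\mathsf r_N$. Hence

$$\mathsf r_{m+1}\chi=(U/\tau)^m\,\mathsf r_1\chi,\qquad \tau^{m+1}s(m)=\langle\chi|\mathsf r_1^\dagger U^m\mathsf r_N|\chi\rangle.\tag{B4}$$

Let $\pi^\uparrow_N$ project on spin up at site $N$. Then $B(u)=(u+\pi_N^\uparrow)\tilde B(u)+\sigma_N^-\tilde D(u)$. The component of $B(\bar w)|0\rangle$ with spin up at site $N$ is therefore $h(\bar w,0)\tilde B(\bar w)|0\rangle$. The other component is given by the standard two-site formula [2]:

$$\mathsf r_NB(\bar u)|0\rangle=\sum_{j=1}^M\kappa_j\,\tilde B(\bar u\setminus u_j)|0\rangle,\qquad \kappa_j=\tilde d(u_j)\prod_{k\ne j}(u_k+1)f(u_j,u_k).\tag{B5}$$

At $u=0$ the monodromy matrix is $P_{01}U$, so $A(0)+D(0)=U$ and $B(0)=\sigma_1^-U$. Applying the last identity to $B(\bar w)|0\rangle$ gives

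$$\mathsf r_1^\dagger\tilde B(\bar w)|0\rangle=\frac{B(0)B(\bar w)|0\rangle}{h(\bar w,0)}.\tag{B6}$$

Thus insertion produces a Bethe vector of the original chain, to which (B1) applies.

### 3. Action of the shift

Let the inhomogeneities be small. For a symmetric function $Y$ analytic in $|z_b|\le\frac14$, the residue theorem gives

$$\sum_{|\bar\theta_1|=n}f(\bar\theta_1,\bar\theta_2)Y(\bar\theta_1)=\frac1{n!}\oint\frac{d^nz}{(2\pi i)^n}\,f(\bar z,\bar\theta)\frac{\Delta(\bar z)\Delta'(\bar z)}{h(\bar z,\bar z)}Y(\bar z).\tag{B7}$$

Both sides vanish for $n>m$. We use this in (B2) with

$$Y(\bar z)=\frac{\mathcal S(\bar z)\,\tilde B(\bar z\cup\bar v_2)|0\rangle}{\tilde a(\bar z)f(\bar v_2,\bar z)}.$$

For $\operatorname{Re}v_k=-\frac12$ this function is analytic in the required domain. The inhomogeneities can now be sent to zero under the integral, and the left side of (B2) becomes $U^m\tilde B(\bar v)|0\rangle$.

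Take $\bar v=\bar u\setminus u_j$, and set $\bar u_I=\bar v_1\cup\{u_j\}$ and $\bar u_{II}=\bar v_2$. For $k\in I$ the Bethe equations read

$$\Omega_k\equiv a(u_k)f(\bar u_{II},u_k)h(\bar u_I,u_k)=(-1)^nd(u_k)f(u_k,\bar u_{II})h(u_k,\bar u_I).\tag{B8}$$

From (8) we also have

$$\frac{h(\bar z,w)}{h(\bar u_I,w)}=-Q(w-1),\qquad\frac{h(w,\bar z)}{h(w,\bar u_I)}=Q(w+1).\tag{B9}$$

With $q_k=u_k(u_k+1)$, these relations turn the matrix element in (B3) into $-\Omega_kE_k(z_b)/q_k$. They also give

$$\kappa_j=(-1)^n\frac{\Omega_j}{q_j}\,\frac{h(\bar u,0)}{\prod_{k\in I\setminus j}(u_j-u_k)}.$$

At fixed $I$, the sum over $j\in I$ is then the expansion of $\det[1,E_k(z_b)]$ along its first column. We obtain

$$U^m\mathsf r_NB(\bar u)|0\rangle=h(\bar u,0)\sum_{n,I}\frac1{n!}\prod_{k\in I}\frac{\Omega_k}{q_k}\oint\frac{d^nz}{(2\pi i)^n}\frac{(\tau X)^m\,\Delta(\bar z)\,\det[1,E_k(z_b)]}{\Delta(\bar u_I)\,h(\bar z,\bar z)\,\tilde a(\bar z)\,f(\bar u_{II},\bar z)}\,\tilde B(\bar z\cup\bar u_{II})|0\rangle,\tag{B10}$$

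where we used $f(\bar z\cup\bar u_{II},0)=\tau X$.

### 4. The scalar product

Apply (B6) to (B10) and contract with $\langle0|C(\bar u)$. Put $\bar z_0=(0,z_1,\dots,z_n)$. In (B1), the columns belonging to $\bar u_{II}$ are columns of $G$. Multiplication by $G^{-1}$ turns them into unit vectors, so

$$\frac{\langle0|C(\bar u)B(\bar z_0\cup\bar u_{II})|0\rangle}{\langle0|C(\bar u)B(\bar u)|0\rangle}=\frac{\Delta(\bar u_I)\,a(\bar z)\,h(\bar u_I,\bar z_0)\,f(\bar u_{II},\bar z_0)}{\Delta(\bar z_0)\prod_{k\in I}\Omega_k}\Big\{\det[\rho_k(0),\rho_k(z_b)]+\cdots\Big\}.\tag{B11}$$

Each omitted term contains a factor $\mathfrak a(z_b)=O(z_b^N)$ for some $b$. Since $\Delta(\bar z)/\Delta(\bar z_0)=\prod_b(-z_b)^{-1}$, the pole of the full integrand in each $z_b$ has order at most $m+1\le N$. The omitted terms therefore integrate to zero.

In the product of (B10), (B6) and (B11), the factors $\Omega_k$, $\Delta(\bar u_I)$ and $f(\bar u_{II},\bar z)$ cancel. The remaining factors combine as follows:

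$$\frac{a(\bar z)}{\tilde a(\bar z)h(\bar z,0)}=1,\qquad\frac{h(\bar u,0)\,h(\bar u_I,0)\,f(\bar u_{II},0)}{h(\bar u_{II},0)\prod_{k\in I}q_k}=\tau,\qquad\frac{h(\bar u_I,\bar z)}{h(\bar z,\bar z)\prod_b(-z_b)}=\prod_b\frac1{z_bQ(z_b-1)}.$$

The result is $\tau^{m+1}\mathcal L[X^m]$. Together with (B4), this proves (13).

### 5. Summation with dual fields

The matrix $G$ is symmetric. Hence $\mathcal VG^{-1}$ and $\mathcal RG^{-1}$ are given by (12) with $\mathsf t(u_l,\cdot)$ replaced by $\rho_l(\cdot)$. Expand both determinants in (14), divided by $\det G$, in principal minors. Since $\mathcal R$ has rank one, their difference consists of the terms linear in $\mathcal R$. By Andréief's identity, the contribution of the minor on $I$ is

$$\frac1{n!}\prod_{k\in I}e^{-\xi(u_k)}\oint\prod_{b=1}^n\frac{dz_b\,e^{\xi(z_b)-\eta(z_b-1)}}{2\pi i\,z_b}\,\det[1,\hat E_k(z_b)]\,\det[\rho_k(0),\rho_k(z_b)].$$

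By (11), averaging against these exponentials of $\xi$ replaces every $e^{\eta(w)}$ by $Q(w)$, including those in $F(\hat X)$. This reproduces (10) and proves (14).

## Appendix C: Derivation of the determinant representations for the correlators

Let $\Psi_F$ be the field of the spinless fermions, and let $\mathcal N(y)$ count those in $(0,y)$. From (2),

$$\Psi_\downarrow(y)|\Phi\otimes\chi\rangle=\sum_k\delta_{\mathcal N(y),k-1}\Psi_F(y)\Phi\otimes\mathsf r_k\chi.$$

No sign appears, because commuting $\Psi_\downarrow$ to the $k$-th place costs the same sign as moving $y$ to the first argument of $\Phi$.

Decompose $\mathsf r_1\chi=\sum_\zeta\chi_\zeta$ into eigenvectors of $U$, with $\zeta^{N-1}=1$. By (B4),

$$\Psi_\downarrow(y)|\Phi\otimes\chi\rangle=\sum_\zeta(\zeta/\tau)^{\mathcal N(y)}\Psi_F(y)\Phi\otimes\chi_\zeta,\qquad s(m)=\sum_\zeta\|\chi_\zeta\|^2(\zeta/\tau)^m.\tag{C1}$$

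Fourier inversion gives $\|\chi_\zeta\|^2=W_\zeta^{(-)}$. Different values of $\zeta$ are orthogonal, and each term evolves with the free propagator $\mathcal U_\zeta$.

The operator $(\zeta/\tau)^{\mathcal N(y)}$ acts on every orbital as $J_y$. Expand $\Psi_F(y)\Phi$ and $\Psi_F(x)\Phi$ in Slater determinants with one orbital missing. The contribution of sector $\zeta$ to $g^{(-)}$ is then

$$W^{(-)}_\zeta\sum_{a,b}\overline{\phi_a(x,t)}\,\phi_b(y,t')\operatorname{cof}_{ab}\mathsf A.$$

Since $R^{(-)}$ has rank one, this proves (18).

For $g^{(+)}$, the adjoint intertwining relation gives $\mathsf r_k^\dagger\chi=(U/\tau)^{k-1}\mathsf r_1^\dagger\chi$. We decompose $\mathsf r_1^\dagger\chi$ in the same way, now with $\zeta^{N+1}=1$. The moments of the weights are $\langle\mathsf r_1\mathsf r_{m+1}^\dagger\rangle$. They equal $1$ for $m=0$, and $\langle\mathsf r_m^\dagger\mathsf r_1\rangle=\overline{s(m-1)}$ for $m\ge1$, which yields $W_\zeta^{(+)}$.

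The charge factor is the overlap of the Slater determinant with orbitals $\{\delta_x,J_x\phi_a(t)\}$ and the one with orbitals $\{\mathcal U\delta_y,\mathcal UJ_y\phi_b(t')\}$. Expanding this $(N+1)\times(N+1)$ determinant along its first row and column gives (19).

It remains to prove (22). Let $\Pi_m$ project on having $m$ particles in $(x,y)$, so that $w_m=\langle\Psi_F^\dagger(x)\Pi_m\Psi_F(y)\rangle$. The Cauchy-Schwarz inequality gives

$$\sum_{m\ge m_0}|w_m|\le\|\Pi_{\ge m_0}\Psi_F(x)\Phi\|\;\|\Pi_{\ge m_0}\Psi_F(y)\Phi\|.$$

Bound $\Pi_{\ge m_0}$ by $\sum_m\binom m{m_0}\Pi_m$. By Wick's theorem, the resulting mean value is $1/m_0!$ times the integral over $(x,y)^{m_0}$ of a Gram determinant. Hadamard's inequality bounds this determinant by the product of the densities. Hence

$$\|\Pi_{\ge m_0}\Psi_F(x)\Phi\|^2\le\nu(x)\,\bar N^{m_0}/m_0!,$$

and similarly for $y$. Finally, $|s(m)|\le s(0)\le\frac12$ by (C1).

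## Appendix D: Thermodynamic limit

Put $K(\lambda)=2/(1+\lambda^2)$ and $e(\lambda,z)=1/[(\lambda+iz)^2+\frac14]$. Define $\varrho_\Lambda$ for all real $\lambda$ by

$$2\pi\varrho_\Lambda(\lambda,z)+\int_{-\Lambda}^\Lambda K(\lambda-\mu)\varrho_\Lambda(\mu,z)\,d\mu=e(\lambda,z).\tag{D1}$$

We use the following facts from Ref. [24]. Suppose that $M/N$ tends to $\int_{-\Lambda}^\Lambda\varrho_\Lambda(\lambda,0)\,d\lambda<\frac12$. Then, for bounded Lipschitz functions $F$,

$$\frac1N\sum_kF(\lambda_k)\to\int_{-\Lambda}^\Lambda F(\lambda)\varrho_\Lambda(\lambda,0)\,d\lambda.$$

Moreover, $\Lambda\to\infty$ as the limiting ratio tends to $\frac12$, and the convolution operator $\mathsf R=K(2\pi+K)^{-1}$ on $\mathbb R$ has a positive kernel.

Equation (D1) is equivalent to

$$\varrho_\Lambda=\varrho_\infty+\mathsf R\big(1_{|\lambda|>\Lambda}\,\varrho_\Lambda\big),\qquad\varrho_\infty(\lambda,z)=\frac1{2\cosh\pi(\lambda+iz)}.\tag{D2}$$

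The Fourier multiplier of $\mathsf R$ is $1/(1+e^{|\omega|})\le\frac12$. Iterating (D2) therefore shows that $\varrho_\Lambda(\lambda,0)>0$ everywhere. It also shows that $\|\varrho_\Lambda-\varrho_\infty\|_{L^2}=O(e^{-\pi\Lambda})$, uniformly for $|z|\le\frac14$.

Equation (4) implies $|\lambda_k|\le\frac12\tan(\pi M/N)$, so the roots stay in a compact set. The definition of $\rho_k$ can be written as

$$Z_k\rho_k(z)+\sum_lK(\lambda_k-\lambda_l)\rho_l(z)=e(\lambda_k,z),\qquad Z_k=Ne(\lambda_k,0)-\sum_lK(\lambda_k-\lambda_l).\tag{D3}$$

The convergence of the root distribution gives $Z_k/N=2\pi\varrho_\Lambda(\lambda_k,0)+o(1)$ uniformly in $k$. The matrix $K(\lambda_k-\lambda_l)$ is positive semidefinite. Hence the matrix of the system (D3) is bounded below by a positive multiple of $N$.

The vector with components $\varrho_\Lambda(\lambda_k,z)/[N\varrho_\Lambda(\lambda_k,0)]$ solves (D3) up to a uniform error $o(1)$. It therefore differs from $\rho(z)$ by $o(N^{-1/2})$ in $\ell^2$, and by $o(1)$ in $\ell^1$. Consequently the measures $\sum_k\rho_k(z)\delta_{\lambda_k}$ have bounded total variation and converge weakly to $\varrho_\Lambda(\lambda,z)\,d\lambda$ on $[-\Lambda,\Lambda]$, uniformly for $|z|\le\frac14$.

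In (10), the sum over $I$ equals $1/(n+1)!$ times the sum over all $(n+1)$-tuples of indices. The factor multiplying the last determinant is a rational function of the $\lambda_k$ without real poles. It is polynomially bounded, uniformly on the contours. For $n\le m$ we may thus let $N\to\infty$ term by term. The exponential estimate following (D2) then allows $\Lambda\to\infty$, which gives (23).

For $V=0$ the orbitals are plane waves, and their projection kernel converges locally uniformly to the sine kernel. Each $w_m$ therefore converges to the corresponding coefficient of (24). The uniform bound (22) allows the limits to be taken inside the sum over $m$. This completes the proof of Theorem 4.
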